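# Bayesian learning finds the true Nash equilibrium without exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players repeatedly play a game with unknown payoff parameters. They update by Bayes' rule, adjust their actions myopically, and never experiment. Such dynamics typically have a continuum of self-confirming rest points that are not Nash equilibria. In the basic model with one observed outcome, learning was recently shown to fail with probability one. We prove that the opposite holds once the players also estimate their unit costs. In smooth strongly monotone games with interior equilibria, play then converges almost surely to the Nash equilibrium of the true game. The theorem allows any number of players, vector actions, nonlinear payoffs, non-Gaussian priors and lagged adjustment, and needs no identifiability condition. In the basic scalar model we also determine the speed. The error is at most $(\log t)^{-1+o(1)}$, this is sharp, and yet infinitely often the error falls to $t^{-1/2+o(1)}$.

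## 1. Introduction

Does Bayesian learning by myopic players lead to the equilibrium they would play if they knew the game? Wu, Amin and Ozdaglar [1, 2] study this question for continuous games with a finite set of parameters. Their limits are *self-confirming*: the belief predicts payoffs correctly at the limiting profile, but possibly nowhere else. They obtain a complete-information equilibrium under identifiability or local consistency assumptions on the limit. Otherwise they call for exploration.

### Best previous results

Incomplete learning with positive probability is classical [3–5]. It is well documented for certainty-equivalent control and pricing [6–8]. For finite structured bandits, the greedy rule fails with positive probability exactly when a suboptimal self-confirming action exists [9].

The strongest negative results are due to Kaji, Kandori and Yamamoto. Their single agent has a Gaussian prior, chooses a scalar $x$, and observes $a+bx+\text{noise}$. At regular parameters, complete learning has probability zero for every smooth decision rule [10, Theorem 5]. The same holds for optimal policies with any discount factor below one [11, Theorem 6]. The authors remark that outside data or competitors' actions could change this conclusion.

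The positive results I know rely on one of three things: deliberate exploration [7, 12], persistent exogenous variation [13], or a structure in which every self-confirming outcome is already correct [1, 9].

### What is new

Theorems 1 and 2 prove almost sure convergence to the true Nash equilibrium with none of these. The environment is stationary and the decision rule is deterministic. The incorrect rest points still exist, but they are almost surely not limits.

It suffices that the players also estimate a parameter, such as unit costs, that shifts all marginal payoffs. The observations of this parameter carry no information about the rest of the game. So a monopolist who knows its cost almost surely fails to learn demand [10], while one who must estimate its cost learns both, provided its limiting price is interior.

Theorem 3 determines the speed of learning in the basic scalar model, up to $\log\log t$ factors.

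### The idea

The cost estimate moves by only about $1/t$ per period. Small movements of this size do not by themselves ensure learning, since the estimated mean outcome in [10] moves just as much.

We study the sensitivity $H_t$ of the perceived equilibrium to the next observation. Near an incorrect rest point, $H_t$ is approximately a martingale with multiplicative noise. Such a process typically shrinks, which is why these points look stable. But the expectation of a suitable seminorm of $H_t$ grows by a fixed factor every few steps. Along any path that stays near the rest point, this forces the seminorm to be *summable*. A second source of uncertainty keeps it above a multiple of $1/t$, and the harmonic series diverges.

The argument borrows ideas from Tanaka's formula, Kesten's theory of random recursions [14], and the Bayesian embedding used in adaptive control [15].

## 2. Model and results

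Throughout, smooth means $C^\infty$, and $|\cdot|$ is the Euclidean or Frobenius norm.

**The game.** Player $i\in\{1,\dots,N\}$ chooses $x^i$ in a closed convex set $X_i\subset\mathbb R^{n_i}$. Put $X=\prod_iX_i\subset\mathbb R^n$. The unknown parameter is
$$\theta=(\Theta,c)\in\mathbb R^{k\times d}\times\mathbb R^\ell=\mathbb R^p .$$
Payoffs are
$$u_i(x,\theta)=U_i\big(x,\Theta\varphi(x),c\big),$$
where $\varphi:\mathbb R^n\to\mathbb R^d$ and $U_i(x,y,c)$ are known smooth functions. One may think of $y=\Theta\varphi(x)$ as prices, demands or gross payoffs, and of $c$ as unit costs. We allow $\ell=0$.

**Information.** After $x_t$ is played, the vectors $\Theta\varphi(x_t)$ and $c$ are publicly observed, with independent standard Gaussian errors in all coordinates and periods.

The prior has a density $f(\theta)=f_1(\Theta)f_2(c)$ with respect to some Gaussian law $N(\theta_0,\rho^2I)$. The functions $f_1,f_2\ge0$ are smooth and bounded, as are all their derivatives. For instance, each of $\Theta$ and $c$ may have any nondegenerate Gaussian law, a finite mixture of these, or any smooth compactly supported density.

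Let $\mathcal F_t$ be the information available when $x_t$ is chosen, and let $\hat\theta_t=\mathbb E[\theta\mid\mathcal F_t]$. This martingale has a limit $\hat\theta_\infty$. If $U_i$ is affine in $y$ and in $c$ separately, then $u_i(x,\hat\theta_t)$ is the posterior expected payoff.

**Play.** Starting from a fixed $x_0$,
$$x_{t+1}=T(x_t,\hat\theta_{t+1})$$
for a Borel map $T:X\times\mathbb R^p\to X$. Examples are simultaneous best response, a round of sequential best responses, best response with constant inertia, gradient play, and immediate play of the perceived equilibrium.

Define
$$F=(\nabla_{x^i}u_i)_{i\le N},\qquad J=D_xF,\qquad D_j=\operatorname{diag}\Big(\frac{\partial U_i}{\partial y_j}I_{n_i}\Big)_{i\le N}.$$

**Definition.** A pair $(x,\theta)$ is *regular* if the following hold there.

**(R1) Stable interior equilibrium.** We have $x\in\operatorname{int}X$ and $T(x,\theta)=x$. Near $(x,\theta)$, the map $T$ is smooth and its fixed points satisfy $F=0$. The matrix $D_xT$ has spectral radius below one, and $J$ is invertible.

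**(R2) Slopes matter.** For each nonzero $e\in\operatorname{range}D\varphi(x)^{\top}$ there is $j\le k$ with $e^\top J^{-1}D_je\ne0$.

**(R3) A second source of uncertainty.** At least one of the following holds.

- (a) $D_cF$ has rank $n$.
- (b) We have $\ell=0$, the prior is $N(\theta_0,\rho^2I)$, and $\varphi(x)\neq0$. Payoffs have the form $U_i=\omega_i(x)\cdot y+U_i^0(x)$. The $N+n$ vectors $\omega_i(x)$ and $\partial\omega_i(x)/\partial x^i_a$, for $i\le N$ and $a\le n_i$, are linearly independent.

Condition (R2) is a multidimensional form of the transversality condition under which [10] proves *failure* of learning. It is (R3) that reverses the conclusion.

**Theorem 1.** Almost surely, if $x_t$ converges to a point $x_\infty$ and $(x_\infty,\hat\theta_\infty)$ is regular, then
$$\hat c_\infty=c,\qquad \hat\Theta_\infty\varphi(x_\infty)=\Theta\varphi(x_\infty),\qquad \hat\Theta_\infty D\varphi(x_\infty)=\Theta D\varphi(x_\infty).$$
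In particular $F(x_\infty,\theta)=0$. If $\varphi(x)=(1,x)$, then $\hat\theta_\infty=\theta$.

The first two identities say that the limit is self-confirming. The third is the new conclusion: the marginal effects of deviations are learned too.

**Theorem 2.** Let $\mathcal K\subset\mathbb R^p$ be closed and convex. Suppose that for every $\theta\in\mathcal K$:

- each $u_i(\cdot,\theta)$ is concave in $x^i$;
- $T(\cdot,\theta)$ is a contraction of $X$, with norm and modulus independent of $\theta$;
- its fixed point forms a regular pair with $\theta$.

If the prior is supported in $\mathcal K$, then $x_t$ converges almost surely to a Nash equilibrium of the true game. For a general prior, this holds almost surely on the event that $\theta\in\mathcal K$ and $\hat\theta_t\in\mathcal K$ for all large $t$.

If $\mathcal K$ contains the ball of radius $R$ about the prior mean, Doob's inequality gives the last event probability at least $1-\operatorname{tr}\operatorname{Cov}(\theta)/R^2$. By Fubini's theorem, both results hold for prior-almost every fixed true parameter.

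### Examples

**Monotone games.** Let $U_i=y_i-c^i\cdot x^i$, with arbitrary smooth features $\varphi$, and let $X$ and $\mathcal K$ be compact. Suppose that $J+J^\top$ is negative definite on $X\times\mathcal K$ and that the equilibria are interior.

Projected gradient play with a small constant step is a contraction and satisfies (R1). Condition (R2) holds because $\sum_jD_j=I$ and $e^\top J^{-1}e<0$. Condition (R3a) holds because $D_cF=-I$. So for every admissible prior supported in $\mathcal K$, play converges almost surely to the true equilibrium.

**Cournot competition.** Take Example 1 of [1] with a continuum of parameters and unknown unit costs. The mean price is $y=a-b\sum_ix^i$ with $b>0$, and $U_i=x^i(y-c^i)$.

Here $J=-b(I+\mathbf 1\mathbf 1^\top)$, and (R2) need only be checked at $e=\mathbf 1$. It holds whenever total output is positive. For two firms, simultaneous best response is a contraction. Theorem 2 therefore applies when equilibria are interior.

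For every $\hat b$ near $b$ there is a self-confirming rest point with total output $(Na-\sum_ic^i)/(\hat b+Nb)$. Almost surely, play selects the single one with $\hat b=b$.

**Least squares pricing.** Let firm $i$ observe its demand $y_i$ and its total cost $y_{N+i}$, both unknown affine functions of all prices, and let $U_i=x^iy_i-y_{N+i}$. Under the prior in (R3b), $\hat\theta_t$ is the ridge regression estimate. Condition (R3b) holds everywhere. Condition (R2) holds wherever $J+J^\top$ is negative definite, since $\sum_iD_{N+i}=-I$. Thus the second signal need not be independent of the actions.

### The speed of learning

Consider the advertising model of [10] with $X=\mathbb R$ and an unknown unit cost. The mean outcome is $y=a+bx$ and the payoff is $y-cx-x^2/2$. The parameters $a,b,c$ are independent standard Gaussians. The myopic action is $x_t=\hat b_t-\hat c_t$, and the optimal action is $x^*=b-c$. Put
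$$e_t=\sup_{s\ge t}|x_s-x^*|,\qquad \mathrm{Reg}_t=\tfrac12\sum_{s\le t}(x_s-x^*)^2 .$$

**Theorem 3.** Almost surely:

1. $e_t=O\big((\log\log t)^3/\log t\big)$.
2. $\limsup_t|x_t-x^*|\log t>0$ and $\limsup_t\mathrm{Reg}_t(\log t)^2/t>0$.
3. $e_t\le(\log t)^4/\sqrt t$ for infinitely many $t$.

The proof shows that an action with error of order $\varepsilon$ can persist for a time exponential in $1/\varepsilon$. Over a finite horizon, this is easily mistaken for convergence to a wrong limit.

## 3. Proof of Theorems 1 and 2

The letter $C$ denotes positive constants that may change from line to line.

### 3.1 Gaussian coordinates

Put $q=k+\ell$ and write the observation as $\Phi(x_t)\theta+\text{noise}\in\mathbb R^q$. Let $\Phi_j(x)\in\mathbb R^p$ be the $j$th row of $\Phi(x)$, viewed as a column.

Let $\mathbb P$ be the law of the model. Let $\mathbb Q$ be the law obtained by drawing $\theta$ from $N(\theta_0,\rho^2I)$ while keeping the same map from histories to actions. Then $d\mathbb P=f(\theta)\,d\mathbb Q$, so $\mathbb Q$-null events are $\mathbb P$-null.

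Under $\mathbb Q$ the posterior is $N(m_t,\Sigma_t)$. Put $W_t=\Sigma_t\Phi(x_t)^\top$ and $\Gamma_t=I+\Phi(x_t)W_t$. Then
$$m_{t+1}=m_t+W_t\Gamma_t^{-1/2}\xi_{t+1},\qquad \Sigma_{t+1}=\Sigma_t-W_t\Gamma_t^{-1}W_t^\top, \tag{1}$$
where $\xi_{t+1}\sim N(0,I_q)$ is independent of $\mathcal F_t$. Listing $\Theta$ by rows, we have
$$\Sigma_t=(I_k\otimes\Lambda_t)\oplus\sigma_tI_\ell,\qquad \Lambda_t^{-1}=\rho^{-2}I+\sum_{s<t}\varphi(x_s)\varphi(x_s)^\top,\qquad \sigma_t=\frac1{\rho^{-2}+t}. \tag{2}$$

Let $\mathcal S$ be the closed convex set of pairs $s=(m,\Sigma)$ with $\Sigma=(I_k\otimes\Lambda)\oplus\sigma I_\ell$ positive semidefinite. Write $s_t=(m_t,\Sigma_t)$. Define
$$h(s)=\int f\,dN(m,\Sigma),\qquad M(s)=m+\Sigma\nabla_mh(s)/h(s)\quad\text{where }h(s)>0.$$
By the heat equation, every derivative of $h$ is a Gaussian average of derivatives of $f$. These averages extend continuously to singular $\Sigma$. Hence $h$ and $M$ are smooth up to the boundary of $\mathcal S$, and Taylor's formula applies there.

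**Lemma 3.1.**

1. We have $\hat\theta_t=M(s_t)$. Where $h>0$, the matrix $V=D_mM\,\Sigma$ is symmetric positive semidefinite and has the same range as $\Sigma$.
2. $\mathbb Q$-almost surely, $s_t$ has a limit $s_\infty$, the sum $\sum_t|s_{t+1}-s_t|^2$ is finite, and $\theta-m_\infty\in\operatorname{range}\Sigma_\infty$. If $(x_t)$ is bounded, then also $\sum_t|W_t|^2<\infty$.
3. $\mathbb P$-almost surely, $h(s_\infty)>0$.

*Proof.* Gaussian integration by parts shows that $M(s)$ and $V(s)$ are the mean and covariance of the measure $f\,dN(m,\Sigma)/h(s)$. For $s=s_t$ this measure is the $\mathbb P$-posterior. It has a density on $m+\operatorname{range}\Sigma$, which gives the statement about ranges.

The martingale $m_t$ is bounded in $L^2(\mathbb Q)$, and $\Sigma_t$ decreases. This gives convergence and square summability. By (1), $\sum_t\operatorname{tr}(W_t\Gamma_t^{-1}W_t^\top)\le\operatorname{tr}\Sigma_0$, and $\Gamma_t$ is bounded when $x_t$ is. Martingale convergence of conditional characteristic functions shows that $\theta$ has $\mathbb Q$-law $N(m_\infty,\Sigma_\infty)$ given $\mathcal F_\infty$.

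Finally, $h(s_\infty)$ is the density of $\mathbb P$ with respect to $\mathbb Q$ on $\mathcal F_\infty$. ∎

### 3.2 Reduction to a local statement

Call $(x_*,s_*)\in X\times\mathcal S$ a *trap* if $h(s_*)>0$, the pair $(x_*,M(s_*))$ is regular, and
$$\Sigma_*\Phi(x_*)^\top=0,\qquad \mathcal E:=D\varphi(x_*)^\top\operatorname{range}\Lambda_*\ne\{0\}.$$
At a trap, the mean observation is known but some slope is not.

**Proposition 3.2.** Every trap has a relatively open neighborhood $\mathcal U$ such that
$$\mathbb Q\big((x_t,s_t)\in\mathcal U\text{ for all large }t\big)=0.$$

*Proof of Theorem 1.* By Lindelöf's theorem, countably many of these neighborhoods cover all traps. So almost surely $(x_t,s_t)$ does not converge to a trap.

Suppose that $x_t\to x_\infty$ and $(x_\infty,\hat\theta_\infty)$ is regular. Lemma 3.1 gives $h(s_\infty)>0$, $\hat\theta_\infty=M(s_\infty)$ and $\Sigma_\infty\Phi(x_\infty)^\top=0$. Since the limit is not a trap, $D\varphi(x_\infty)^\top\Lambda_\infty=0$.

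Also $\theta-\hat\theta_\infty\in\operatorname{range}\Sigma_\infty$, so the three identities follow. Finally, $F(x,\theta)$ depends on $\theta$ only through $c$, $\Theta\varphi(x)$ and $\Theta D\varphi(x)$. Hence $F(x_\infty,\theta)=F(x_\infty,\hat\theta_\infty)=0$. ∎

*Proof of Theorem 2.* Work on the stated event. Let $x_\infty$ be the fixed point of $T(\cdot,\hat\theta_\infty)$, and let $\varrho<1$ be the contraction modulus. For large $t$,
$$\|x_{t+1}-x_\infty\|\le\varrho\|x_t-x_\infty\|+\|T(x_\infty,\hat\theta_{t+1})-x_\infty\|.$$
The last term tends to zero by (R1), so $x_t\to x_\infty$. Theorem 1 gives $F(x_\infty,\theta)=0$. By concavity, $x_\infty$ is a Nash equilibrium. If the prior is supported in $\mathcal K$, then every posterior mean lies in $\mathcal K$. ∎

It remains to prove Proposition 3.2. Fix a trap.

### 3.3 The feedback matrices

By (R1) and the implicit function theorem, the nearby fixed points of $T$ form a smooth graph $x=g(\theta)$, with $Dg=-J^{-1}D_\theta F$. For $s$ near $s_*$ and $j\le q$, put
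$$G(s)=g(M(s)),\qquad B(s)=D_xT\big(G(s),M(s)\big),$$
$$H_j(s)=D_mG(s)\,\Sigma\,\Phi_j(G(s)),\qquad A_j(s)=D_mG(s)\,\Sigma\,D\Phi_j(G(s)).$$
The vector $H_j\in\mathbb R^n$ is the response of the perceived equilibrium to a surprise in the $j$th observation. The $n\times n$ matrix $A_j$ describes how that response changes when the action moves. Let $H$ be the $n\times q$ matrix with columns $H_j$.

**Lemma 3.3.** Some finite product of the matrices $A_1(s_*),\dots,A_k(s_*)$ is not nilpotent.

*Proof.* Evaluate everything at the trap. For $v\in\mathbb R^p$, let $v_1,\dots,v_k$ be the rows of its $\Theta$-component. Define
$$\Pi v=(D\varphi^\top v_j)_{j\le k}\in(\mathbb R^n)^k,\qquad \mathcal G(e_1,\dots,e_k)=-J^{-1}\sum_jD_je_j.$$
Let $\iota_j$ include $\mathbb R^n$ as the $j$th factor of $(\mathbb R^n)^k$. Then $D\Phi_j=\Pi^\top\iota_j$ for $j\le k$.

A perturbation $v\in\operatorname{range}\Sigma_*$ changes neither $c$ nor $\Theta\varphi(x_*)$. It therefore changes $F$ by $\sum_jD_jD\varphi^\top v_j$. Thus $Dg=\mathcal G\Pi$ on $\operatorname{range}\Sigma_*=\operatorname{range}V$, and
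$$A_j=Dg\,V\,D\Phi_j=\mathcal G\,(\Pi V\Pi^\top)\,\iota_j .$$
The matrix $\Pi V\Pi^\top$ is symmetric with range $\mathcal E^k=\mathcal E\times\dots\times\mathcal E$. It maps $\mathcal E^k$ onto itself and vanishes on its orthogonal complement.

Let $\mathcal W=\mathcal G(\mathcal E^k)$. By (R2), no nonzero $e\in\mathcal E$ is orthogonal to $\mathcal W$. So the orthogonal projection of $\mathcal W$ onto $\mathcal E$ is all of $\mathcal E$. In particular $\mathcal W\neq\{0\}$, and
$$\sum_{j\le k}A_j\mathcal W=\mathcal G\,\Pi V\Pi^\top(\mathcal W^k)=\mathcal G(\mathcal E^k)=\mathcal W.$$
Hence there are nonzero products of every length.

Levitzki's theorem [16] states that a multiplicative semigroup of nilpotent $n\times n$ matrices is simultaneously strictly triangularizable. Every product of $n$ elements of such a semigroup vanishes. So the semigroup generated by the $A_j$ contains a matrix that is not nilpotent. ∎

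Some directions may already have been learned, so the $A_j$ may have a common kernel. Their common invariant subspaces can also change discontinuously with $s$. The next lemma gives a smooth seminorm that avoids both difficulties.

**Lemma 3.4.** Near $s_*$ there is a smooth matrix-valued function $L(s)$, with $L(s_*)\ne0$, such that
$$|L(s)e|^2\le C\sum_j|L(s)A_j(s)e|^2\qquad\text{for all }e\in\mathbb R^n. \tag{3}$$

*Proof.* Let $\Omega(s)=A_{j_1}(s)\cdots A_{j_\mu}(s)$ be a product that is not nilpotent at $s_*$. Choose a positive threshold below the moduli of all nonzero eigenvalues of $\Omega(s_*)$. Let $P(s)$ be the spectral projection of $\Omega(s)$ for the eigenvalues with modulus above this threshold.

Near $s_*$, the projection $P$ is real, smooth and nonzero, and it commutes with $\Omega$. The matrix $\Omega P+I-P$ has a bounded inverse there and maps $Pe$ to $P\Omega e$. Therefore $|Pe|\le C|P\Omega e|$. Set
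$$Le=\big(Pe,\ PA_{j_1}e,\ PA_{j_1}A_{j_2}e,\ \dots,\ PA_{j_1}\cdots A_{j_{\mu-1}}e\big).$$
The $i$th block of $LA_{j_i}e$ is $PA_{j_1}\cdots A_{j_i}e$. Hence
$$\sum_j|LA_je|^2\ge\sum_{i=1}^{\mu}|PA_{j_1}\cdots A_{j_i}e|^2\ge|Le|^2/C. \qquad∎$$

### 3.4 Instability of the first moment

Put $\nu=n+1$, and let $\xi=(\xi_1,\dots,\xi_\nu)$ consist of independent $N(0,I_q)$ vectors. For a random vector $Z$, write $\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2$.

**Lemma 3.5.** Fix a Euclidean target space and $\epsilon>0$. There is $\kappa>0$ with the following property. If $Z(\xi)$ is affine in each $\xi_i$ separately and $\operatorname{Var}Z\ge\epsilon|\mathbb EZ|^2$, then
$$\mathbb E|Z|\ge(1+\kappa)|\mathbb EZ|.$$

*Proof.* The separately affine maps form a finite-dimensional space. Those satisfying the variance bound and $\mathbb E|Z|^2=1$ form a compact set. It suffices to show that the continuous function $\mathbb E|Z|-|\mathbb EZ|$ is positive on this set.

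If it vanished, $Z$ would take all its values in one ray from the origin. A nonnegative function that is affine in each argument is constant. So $\operatorname{Var}Z=0$, and then $\mathbb EZ=0$. This contradicts the normalization. ∎

Let $\Psi(s)=L(s)H(s)$ on a small compact neighborhood of $s_*$, and let $\Psi=0$ elsewhere. Thus $\Psi$ is bounded. For $(x,s)$ near the trap, define
$$\delta=x-G(s),\qquad W=\Sigma\Phi(x)^\top,\qquad r=|W|+|\delta|.$$

**Lemma 3.6.** There are a neighborhood $\mathcal U$ of the trap and $\kappa>0$ such that, whenever $(x_t,s_t)\in\mathcal U$,
$$\mathbb E_{\mathbb Q}\big[\,|\Psi(s_{t+\nu})|\ \big|\ \mathcal F_t\big]\ge(1+\kappa)|\Psi(s_t)|-Cr_t^2. \tag{4}$$

*Proof.* **Step 1: one period.** Consider a step $(x,s)\mapsto(x',s')$ with innovation $\zeta\in\mathbb R^q$. Put $\varepsilon=r(1+|\zeta|)$ and suppose that $\varepsilon$ is small. Since $\Gamma=I+O(r)$, equation (1) gives
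$$m'-m=W\zeta+O(\varepsilon^2),\qquad \Sigma'-\Sigma=O(r^2).$$
The $j$th column of $D_mG\,W$ is $H_j+A_j\delta+O(r^2)$. Hence
$$G(s')-G(s)=w+O(\varepsilon^2),\qquad\text{where }w=\sum_j(H_j+A_j\delta)\zeta_j.$$

Now $H$ is the product of $D_mG$ and $\Sigma\Phi(G)^\top$. The first factor changes by $O(\varepsilon)$. The second is $O(r)$, and its $j$th column changes by $\Sigma D\Phi_j\,w+O(\varepsilon^2)$. Also $\delta'=T(x,M(s'))-T(G(s'),M(s'))$. Therefore
$$H_j(s')=H_j+A_jw+O(\varepsilon^2),\qquad \delta'=B(\delta-w)+O(\varepsilon^2). \tag{5}$$
The state moves by $O(\varepsilon)$, and $r'=O(\varepsilon)$. All these estimates are uniform near the trap.

**Step 2: freezing the coefficients.** Freeze $A_j$, $B$ and $L$ at $s_t$, and write $\xi_1,\dots,\xi_\nu$ for the next innovations. Starting from $H^0=H(s_t)$ and $\delta^0=\delta_t$, define for $i=0,\dots,n$
$$w^i=\sum_j(H^i_j+A_j\delta^i)\,\xi_{i+1,j},\qquad H^{i+1}_j=H^i_j+A_jw^i,\qquad \delta^{i+1}=B(\delta^i-w^i).$$
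The map $Z(\xi)=LH^\nu$ is affine in each $\xi_i$. Put $\langle\xi\rangle=1+|\xi|$. We claim that, if $\mathcal U$ is small enough, then for every $\xi$,
$$|\Psi(s_{t+\nu})-Z(\xi)|\le Cr_t^2\langle\xi\rangle^{2\nu}. \tag{6}$$

Suppose first that $r_t\langle\xi\rangle^\nu$ is below a sufficiently small constant. By Step 1 and induction, both $r_{t+i}$ and the displacement of the state after $i\le\nu$ steps are at most $Cr_t\langle\xi\rangle^i$. So the path stays where (5) is valid and $\Psi=LH$. The errors $\Delta_i=|H(s_{t+i})-H^i|+|\delta_{t+i}-\delta^i|$ satisfy
$$\Delta_0=0,\qquad \Delta_{i+1}\le C\langle\xi\rangle\Delta_i+Cr_t^2\langle\xi\rangle^{2i+2}.$$
Moreover, $L(s_{t+\nu})-L(s_t)$ and $H(s_{t+\nu})$ are both $O(r_t\langle\xi\rangle^\nu)$. This gives (6).

If instead $r_t\langle\xi\rangle^\nu$ exceeds that constant, then (6) follows from $|\Psi|\le C$ and $|Z|\le Cr_t\langle\xi\rangle^\nu$.

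**Step 3: the variance of the frozen system.** The sequence $H^i$ is a martingale, and $\mathbb E\delta^i=B^i\delta^0$. In particular $\mathbb EZ=\Psi(s_t)$. Orthogonality of increments, (3) and Jensen's inequality give
$$\operatorname{Var}Z=\sum_{i=0}^n\sum_j\mathbb E|LA_jw^i|^2\ \ge\ \frac1C\sum_{i=0}^n\mathbb E|Lw^i|^2\ \ge\ \frac1C\sum_{i=0}^n\sum_j\big|L(H_j^0+A_jB^i\delta^0)\big|^2 .$$
Write $\det(zI-B)=\sum_{i=0}^n\chi_iz^i$. By the Cayley–Hamilton theorem,
$$\sum_{i=0}^n\chi_i\,L(H_j^0+A_jB^i\delta^0)=\det(I-B)\,LH_j^0 .$$
The $\chi_i$ are bounded, and $\det(I-B)$ is bounded away from zero by (R1). Hence $\operatorname{Var}Z\ge|\mathbb EZ|^2/C$. Lemma 3.5 and (6) now give (4). ∎

### 3.5 Proof of Proposition 3.2

Take $\mathcal U$ bounded and sufficiently small. Let $\mathcal A$ be the event that $(x_t,s_t)\in\mathcal U$ for all large $t$. We show that, $\mathbb Q$-almost surely on $\mathcal A$, the series $\sum_t|\Psi(s_t)|$ both converges and diverges.

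**The errors are summable.** By (R1), there is a norm on $\mathbb R^n$ in which $\|D_xT\|\le\varrho<1$ near the trap. On $\mathcal A$, for large $t$,
$$\|\delta_{t+1}\|\le\varrho\|x_t-G(s_{t+1})\|\le\varrho\|\delta_t\|+C|s_{t+1}-s_t|.$$
By Lemma 3.1, both $\delta_t$ and $W_t$ are square summable. So $\sum_t r_t^2<\infty$, the sum being over large $t$.

**The series converges.** Fix a residue class of $t$ modulo $\nu$. Along it, write the bounded process $|\Psi(s_t)|$ as a martingale with bounded increments plus a predictable process.

On $\mathcal A$, the predictable part is bounded below by (4). Hence the martingale is bounded above. A martingale with bounded increments converges almost surely on the event that it is bounded above. The predictable part is therefore bounded, and (4) shows that $\sum|\Psi(s_t)|$ is finite along this class. Summing over the classes gives $\sum_t|\Psi(s_t)|<\infty$.

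**The series diverges under (R3a).** Write $m^c$ for the $c$-component of $m$. The last $\ell$ columns of $H$ form the matrix $\sigma D_{m^c}G$.

At the trap, $\sigma_*=0$. Since $f$ is a product, the $\Theta$-component of $M$ does not depend on $m^c$. Its $c$-component equals $m^c$ when $\sigma=0$. Hence $D_{m^c}G(s_*)=-J^{-1}D_cF$, which is onto $\mathbb R^n$.

Since $L(s_*)\ne0$, the norm $|LD_{m^c}G|$ is bounded below near $s_*$. By (2), on $\mathcal A$ we have $|\Psi(s_t)|\ge1/(Ct)$ for large $t$.

**The series diverges under (R3b).** Here $M(s)=m$. Choose $e$ with $L(s_*)e\neq0$, and evaluate $\omega_i$, $\varphi$ and $J$ at $(G(s),m)$. By linear independence, there is a bounded function $\lambda(s)\in\mathbb R^k$ near $s_*$ with
$$\lambda\cdot\omega_i=0\ \text{ for all }i,\qquad \big(\lambda\cdot\partial\omega_i/\partial x^i_a\big)_{i,a}=-Je.$$
The vector $\Sigma\Phi^\top\lambda$ is the parameter matrix $\lambda(\Lambda\varphi)^\top$. Its image under $D_\theta F$ is $-(\varphi^\top\Lambda\varphi)Je$. Thus $H\lambda=(\varphi^\top\Lambda\varphi)e$.

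On $\mathcal A$ the actions are bounded, so (2) gives $\Lambda_t\succeq I/(Ct)$ for a path-dependent $C$. Again $|\Psi(s_t)|\ge1/(Ct)$ for large $t$.

In both cases $\mathbb Q(\mathcal A)=0$. This completes the proof of Theorems 1 and 2. ∎

## 4. Proof of Theorem 3

Notation in this section is independent of Section 3. Number the periods from $t=1$, so that $\mathcal F_t$ contains $t-1$ observations. Put
$$\bar x_t=\frac1t\sum_{s<t}x_s,\qquad u_t=x_t-\bar x_t,\qquad w_t=tu_t,\qquad S_t=1+\sum_{s<t}x_s^2-t\bar x_t^2 .$$
Given $\mathcal F_t$, the variables $b$ and $c$ are independent Gaussians with variances $1/S_t$ and $1/t$. Also $x_t=\mathbb E[x^*\mid\mathcal F_t]$. Direct calculation gives
$$S_{t+1}=S_t+\frac t{t+1}u_t^2,\qquad \bar x_{t+1}=\bar x_t+\frac{u_t}{t+1},\qquad w_{t+1}-w_t=(t+1)(x_{t+1}-x_t). \tag{7}$$

Note that $S_{t+1}$ is $\mathcal F_t$-measurable. Given $\mathcal F_t$, the increment of $x_t$ is a centered Gaussian with variance $1/S_t-1/S_{t+1}+1/(t(t+1))$. So the increment of $w_t$ is a centered Gaussian with variance
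$$\frac{t+1}t\Big(1+\frac{w_t^2}{S_tS_{t+1}}\Big). \tag{8}$$

### 4.1 A test function

Let $\psi(z)=z\arctan z-\frac12\log(1+z^2)$. Then
$$\psi''(z)=\frac1{1+z^2},\qquad 0\le\psi(z)\le2|z|,\qquad |z|\le1+2\psi(z).$$
For $\xi\sim N(0,1)$, put $\gamma(z,\kappa)=\mathbb E\psi\big(z+\kappa\sqrt{1+z^2}\,\xi\big)-\psi(z)\ge0$. Then
$$\gamma(z,\kappa)\ge\kappa^2/C\ \text{ for }\kappa\le2,\qquad \gamma(z,\kappa)\le2\kappa^2+3\kappa(1+|z|)e^{-1/(8\kappa^2)}. \tag{9}$$
To see this, use that $\sqrt{1+z^2}$ is 1-Lipschitz. The first-order Taylor remainder is at least $\kappa^2\xi^2/(2(1+\kappa|\xi|)^2)$. It is at most $2\kappa^2\xi^2$ when $\kappa|\xi|\le1/2$, and always at most $\pi\kappa\sqrt{1+z^2}\,|\xi|$. Taking expectations gives (9).

For $K\ge1$, let $Y_t=(K/t)\,\psi(w_t/K)$. Then
$$Y_t\le2|u_t|,\qquad |u_t|\le2Y_t+K/t,\qquad \mathbb E[Y_{t+1}\mid\mathcal F_t]=Y_t-\frac{Y_t}{t+1}+d_t. \tag{10}$$
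Here $d_t=K\gamma(w_t/K,\kappa_t)/(t+1)\ge0$, and $\kappa_t^2$ is the variance (8) divided by $K^2+w_t^2$.

If $S_t\ge K$, then $\kappa_t^2\le2/K^2$. If also $S_{t+1}\le2K$, then $\kappa_t^2\ge1/(4K^2)$. So (9) yields
$$d_t\le\frac C{Kt}+C|u_t|e^{-K^2/16}\qquad\text{if }S_t\ge K, \tag{11}$$
$$d_t\ge\frac1{CKt}\qquad\text{if }K\le S_t\le S_{t+1}\le2K. \tag{12}$$

### 4.2 Proof of part 1

Let $I_K=\sum_tt^{-1}\mathbf 1\{K\le S_t<2K\}$. We claim that $\mathbb EI_K\le C\sqrt K$.

Let $\alpha$ be the first $t\ge K^2$ with $S_t\ge K$ and $|u_t|\le K^{-1/2}$. Let $\beta$ be the first $t\ge\alpha$ with $S_{t+1}>2K$. Either may be infinite.

Times $t<K^2$ contribute at most $1+2\log K$ to $I_K$. Each contributing time in $[K^2,\alpha)$ raises $S$ by at least $1/(2K)$. There are at most $2K^2+1$ such times, and together they contribute at most 3. Times $t\ge\beta$ contribute at most 1.

On $[\alpha,\beta)$, equation (7) gives $\sum u_t^2\le2K$. By Cauchy–Schwarz and $\alpha\ge K^2$,
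$$\sum_{\alpha\le t<\beta}\frac{|u_t|}{t+1}\le\sqrt{2/K}.$$
Condition on $\mathcal F_\alpha$ with $\alpha<\infty$, and let $\beta'=\min(\beta,\alpha+j)$ for an integer $j$. We have $\mathbb E(x_{\beta'}-x_\alpha)^2\le1/S_\alpha+1/\alpha\le2/K$. By (7), it follows that $\mathbb E|u_{\beta'}|\le C/\sqrt K$. Optional stopping in (10), together with (12), gives
$$\frac1{CK}\,\mathbb E\sum_{\alpha\le t<\beta'}\frac1t\ \le\ \mathbb EY_{\beta'}+\mathbb E\sum_{\alpha\le t<\beta'}\frac{Y_t}{t+1}\ \le\ \frac C{\sqrt K}.$$
Letting $j\to\infty$ proves the claim.

Consequently $\sum_{j\ge0}I_{2^j}/((j+1)^22^{j/2})$ is almost surely finite. Summing over $2^j\le S_t$ gives $\log t=O(\sqrt{S_t}\log^2(2S_t))$. Thus, for large $t$ and a path-dependent $C$,
$$S_t\ge\frac{(\log t)^2}{C(\log\log t)^4}. \tag{13}$$

Let $\alpha_j$ be the first time that $S_t\ge2^j$. Doob's inequality gives $\mathbb E\sup_{t\ge\alpha_j}(b-\hat b_t)^2\le C2^{-j}$. Multiplying by $2^j/j^2$ and summing over $j\ge1$ shows that $\sup_{t\ge\alpha_j}|b-\hat b_t|=O(j2^{-j/2})$ almost surely. The same argument applies to $c$, with $t$ in place of $S_t$. Hence
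$$e_t=O\Big(\frac{\log(2S_t)}{\sqrt{S_t}}+\frac{\log(2t)}{\sqrt t}\Big). \tag{14}$$
Part 1 follows from (13) and (14).

### 4.3 Proof of part 2

**Quiet times recur.** We first show that almost surely
$$\liminf_t\big(S_tu_t^2+S_t^3/t^2\big)=0. \tag{15}$$
On a path where this fails, there is $\eta>0$ such that for every large $t$, either $S_{t+1}^2\ge S_t^2+\eta$ or $S_t^3\ge\eta t^2$. By induction, $S_t^2\ge\epsilon t$ for all $t$ and some rational $\epsilon\in(0,1)$. We show that this has probability zero for each $\epsilon$.

Put
$$Z_t=\sqrt t\,\psi(w_t/\sqrt t)\,\mathbf 1\{S_s^2\ge\epsilon s\text{ for all }s\le t\}.$$
By convexity, $K\psi(w/K)$ is nonincreasing in $K$. With $K=\sqrt t$, we have $\kappa_t^2\le2/(\epsilon t)$ when the indicator equals one. So (9) gives
$$\mathbb E[Z_{t+1}\mid\mathcal F_t]\le(1+C_\epsilon e^{-\epsilon t/16})Z_t+C_\epsilon t^{-1/2}.$$
Thus $Z_t/t^{0.6}$ is a nonnegative supermartingale up to summable multiplicative and additive errors. It therefore converges almost surely [17]. On the event in question, this gives $w_t=O(t^{0.6})$. Then (7) gives $S_t=O(t^{0.2})$, contradicting $S_t^2\ge\epsilon t$. This proves (15).

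**A quiet time starts a long plateau.** Fix $\eta\in(0,1)$ and an integer $j$. Let $\tau$ be the first $t\ge j$ with
$$S_tu_t^2+S_t^3/t^2\le\eta^2\quad\text{and}\quad S_t\ge\max(K_0,\log t),$$
where $K_0$ is sufficiently large in terms of $\eta$. By (13) and (15), $\tau$ is almost surely finite. Condition on $\mathcal F_\tau$ and put
$$K=S_\tau,\qquad \tau'=\lceil\tau e^{\eta\sqrt K}\rceil,\qquad \lambda=\sqrt{\eta/K}.$$
Both $|u_\tau|$ and $K/\tau$ are at most $\eta/\sqrt K$, and $2\tau\le\tau'\le2e^{K+\sqrt K}$.

For $t\ge\tau$ we have $|u_t|\le|u_\tau|+2\sup_{s\ge\tau}|x_s-x_\tau|$. So $\mathbb E|u_t|\le C$ by Doob's inequality. By (11),
$$Y_\tau+\mathbb E\sum_{\tau\le t<\tau'}d_t\ \le\ \frac{2\eta}{\sqrt K}+\frac{C(1+\eta\sqrt K)}K+C\tau'e^{-K^2/16}\ \le\ \frac{C\eta}{\sqrt K},$$
with $C$ independent of $\eta$.

By (10), the process $Y_t+\sum_{\tau\le s<t}Y_s/(s+1)$ is a nonnegative submartingale with drift $d_t$. By the maximal inequality, it stays below $\lambda$ on $[\tau,\tau']$ with probability at least $1-C\sqrt\eta$. On that event, (7) and (10) give
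$$|u_t|\le3\lambda,\qquad |\bar x_t-\bar x_\tau|\le2\lambda+K/\tau\le3\lambda\qquad(\tau\le t\le\tau').$$

Given $\mathcal F_\tau$, the optimum $x^*$ is Gaussian with variance at least $1/K$. So $|x^*-\bar x_\tau|\ge7\lambda$ with probability at least $1-C\sqrt\eta$. Therefore, with probability at least $1-C\sqrt\eta$,
$$\min\big(|x_t-x^*|,\ |\bar x_t-x^*|\big)\ \ge\ \lambda\ \ge\ \frac{\eta^{3/2}}{\log\tau'}\qquad\text{for all }t\in[\tau,\tau']. \tag{16}$$

This bound holds for every $j$. Hence, with probability at least $1-C\sqrt\eta$, (16) occurs for infinitely many $j$. Since $\tau'\ge2\tau$, both assertions of part 2 hold on that event. Letting $\eta\to0$ proves part 2. It also proves that almost surely
$$\limsup_t|\bar x_t-x^*|\log t>0. \tag{17}$$

### 4.4 Proof of part 3

Suppose that $S_t\le t/(\log t)^5$ for all large $t$. By part 1, $\bar x_t\to x^*$. Equation (7) and Cauchy–Schwarz on dyadic blocks give
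$$|\bar x_t-x^*|\le\sum_{s\ge t}\frac{|u_s|}{s+1}\le\sum_{j:\,2^{j+1}>t}\big(2S_{2^{j+1}}/2^j\big)^{1/2}=O\big((\log t)^{-3/2}\big).$$
This contradicts (17). So $S_t>t/(\log t)^5$ infinitely often. At those times, (14) gives $e_t=O((\log t)^{7/2}/\sqrt t)$, which proves part 3. ∎

## 5. Scope

Condition (R3) cannot simply be removed: the theorem of [10] gives almost sure failure in models satisfying (R1) and (R2). The proofs here use Gaussian observation noise, a smooth prior on a continuum of parameters, and interior equilibria. They do not cover finite parameter sets, corner equilibria or forward-looking players. The rates in Theorem 3 are proved only for the scalar model.
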